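\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathsf{e}}
\newcommand{\wid}{\mathsf{w}}
\newcommand{\dd}{\mathop{}\!{d}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Monotonicity and the reverse Faber--Krahn inequality]
{Monotonicity and the reverse Faber--Krahn inequality\\
for the magnetic Neumann Laplacian\\ in convex domains}
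\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda(\Omega,b)$ be the lowest Neumann eigenvalue of a planar domain
$\Omega$ in a constant magnetic field $b$. It has been asked whether, for convex
$\Omega$, this eigenvalue increases with $b$, and Fournais and Helffer
conjectured that the disk maximizes it at fixed area. We prove both statements
for every bounded convex domain, at all fields outside at most $M$ intervals of
the form $[\beta,M^6\beta]$. The integer $M$ is universal, and the intervals are
read off from the boundary. Nothing is assumed about smoothness, corners or
eccentricity. It follows that the local third critical field of any convex sample
is unique, and at least that of the disk of the same area, for all values of the
Ginzburg--Landau parameter outside a set of universally bounded logarithmic
measure. We do not settle the two statements inside the exceptional intervals.
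\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The magnetic Neumann Laplacian in a convex domain}

Let $\A=\frac12(-x_2,x_1)$. For a domain $\Omega\subset\R^2$ and $b>0$, put
\[
 \lambda(\Omega,b)=\inf\Bigl\{\int_\Omega|(\nabla-ib\A)u|^2\dd x\colon
 \int_\Omega|u|^2\dd x=1\Bigr\}.
\]
If $\Omega$ is bounded and convex, this is the lowest eigenvalue of the magnetic
Neumann Laplacian, and it has one-sided derivatives $\lambda'_\pm(\Omega,b)$ in
$b$. We write $\Omega^*$ for the disk with the same area as $\Omega$, $B_R$ for
the disk of radius $R$ about the origin, and $\D=B_1$. By scaling,
\begin{equation}\label{eq:scaling}
 \lambda(\Omega,b)=b\,\Lambda(\sqrt b\,\Omega),
 \qquad\text{where }\Lambda(K)\coloneqq\lambda(K,1).
\end{equation}
The value of $\Lambda$ on a half-plane is the de Gennes constant
$\Theta_0\in(0.59,1)$.

We are concerned with two problems. The first is \emph{strong diamagnetism}: is
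$b\mapsto\lambda(\Omega,b)$ increasing? This is known beyond a threshold that
depends on the domain, for smooth domains~\cite{FH07} and for a class of
curvilinear polygons~\cite{BF}. L\'ena and Sundqvist~\cite{LS} recently proved it
at all fields in the disk, as conjectured in~\cite{HL}. They also proved that
$\lambda(\D,b)<\Theta_0b$, and asked whether both facts extend to simply
connected domains, or at least to convex ones.

The second problem is the \emph{reverse Faber--Krahn inequality}
\begin{equation}\label{eq:FH}
 \lambda(\Omega,b)\leq\lambda(\Omega^*,b),
\end{equation}
proposed by Fournais and Helffer~\cite{FH19} for simply connected $\Omega$.
By~\cite{LS} it implies $\lambda(\Omega,b)<\Theta_0b$. For a fixed smooth domain
it holds asymptotically, as $b\to0$ and as $b\to\infty$~\cite{FH19}. Colbois,
L\'ena, Provenzano and Savo~\cite{CLPS} proved it as long as the ground state of
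$\Omega^*$ is radial; see also~\cite{CLPS23,KL}.

In both problems, the range of fields left undecided by these results can be
arbitrarily long on a logarithmic scale. This happens, for instance, when
$\Omega$ is nearly a polygon or nearly a disk. We show that in the convex class
the undecided set has universally bounded size.

Let $\varphi>0$ be the normalized Neumann ground state of
$-d^2/dt^2+(t-\xi_0)^2$ on $\R_+$, where $\xi_0=\sqrt{\Theta_0}$; its eigenvalue
is $\Theta_0$. Put $C_1=\varphi(0)^2/3$. We rely on the following known results.

\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}
\item[\textup{(K1)}] \textup{(\cite{LS} and \cite[Section~5.3]{FHbook})}
The function $\lambda(\D,\cdot)$ is strictly increasing. As $b\to\infty$, one has
$\lambda(\D,b)=\Theta_0b-C_1\sqrt b+O(1)$, and there is a ground state
$f(r)e^{in\phi}$ with $f>0$ for $r>0$ and $n=b/2-\xi_0\sqrt b+o(\sqrt b)$.
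\item[\textup{(K2)}] \textup{(\cite{CLPS})} Inequality~\eqref{eq:FH} holds if
$\Omega$ is smooth, bounded and simply connected, and $b|\Omega|\leq\pi$.
\item[\textup{(K3)}] \textup{(Kachmar--Sundqvist~\cite{KS})} The infinite sector
$S_\alpha$ of opening $\alpha\in(0,\pi)$ satisfies $\Lambda(S_\alpha)<\Theta_0$.
\end{enumerate}
\end{theorem}

\subsection{The scales of a convex boundary}

Let $\Omega$ be bounded and convex, and let $M\geq2$ be an integer. Cut
$\partial\Omega$ into consecutive arcs $\Gamma_1,\dots,\Gamma_M$ such that,
almost everywhere on $\Gamma_i$, the argument of the outer normal lies in
$[2\pi(i-1)/M,2\pi i/M)$. At a corner, some of the arcs may reduce to a point.
Let $\ell_i\geq0$ be the length of $\Gamma_i$, and set
\begin{equation}\label{eq:E}
 E_M(\Omega)=\bigl\{b>0\colon M^{-2}\leq\ell_i\sqrt b\leq M
 \text{ for some }i\bigr\}.
\end{equation}
These are the fields at which the magnetic length $b^{-1/2}$ is comparable to one
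of the $\ell_i$. The set $E_M(\Omega)$ is a union of at most $M$ intervals
$[\beta,M^6\beta]$. Its measure with respect to $db/b$ is thus at most
$6M\log M$, whatever the domain.

\subsection{Main results}

\begin{theorem}\label{thm:mono}
There are universal constants $M_0$ and $c>0$ such that, for $M\geq M_0$ and
every bounded convex domain $\Omega$,
\[
 b\,\lambda'_\pm(\Omega,b)\geq c\,\lambda(\Omega,b)
 \qquad\text{for all }b\notin E_M(\Omega).
\]
\end{theorem}

\begin{theorem}\label{thm:FH}
There is a universal constant $M_0$ such that, for $M\geq M_0$ and every bounded
convex domain $\Omega$,
\[
 \lambda(\Omega,b)\leq\lambda(\Omega^*,b)
 \qquad\text{for all }b\notin E_M(\Omega).
\]
If in addition $b|\Omega|\geq\pi$, then equality holds only when $\Omega$ is a
disk.
\end{theorem}

For a polygon with $p$ sides there are at most $p$ exceptional intervals. For a
regular polygon, every nonzero $\ell_i$ is at least $|\partial\Omega|/(2M)$, so
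both conclusions hold above a value of the flux $b|\Omega|$ that does not depend
on the number of sides.

The main step towards Theorem~\ref{thm:FH} has no exceptional set. It requires
only that the boundary turn little over one magnetic length.

\begin{theorem}\label{thm:flat}
There is a universal $\varepsilon>0$ with the following property. Let $\Omega$ be
a bounded convex domain other than a disk. If every boundary arc of length
$b^{-1/2}$ has total curvature at most $\varepsilon$, then
$\lambda(\Omega,b)<\lambda(\Omega^*,b)$.
\end{theorem}

In Ginzburg--Landau theory with parameter $\kappa$, the local third critical
field $H^{\mathrm{loc}}_{C_3}(\Omega,\kappa)$ is defined by the equation
$\lambda(\Omega,\kappa H)=\kappa^2$, provided the solution $H$ is
unique~\cite{FH07,FHbook}.

\begin{corollary}\label{cor:HC3}
There are universal constants $M$ and $C$ such that the following holds for every
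bounded convex domain $\Omega$. For all $\kappa>0$ outside at most $M$ intervals
$[\kappa_i,C\kappa_i]$, the equation $\lambda(\Omega,\kappa H)=\kappa^2$ has
exactly one solution, and
\[
 H^{\mathrm{loc}}_{C_3}(\Omega,\kappa)\geq H^{\mathrm{loc}}_{C_3}(\Omega^*,\kappa).
\]
\end{corollary}

\begin{proof}
We shall see that $\lambda(\Omega,b)\leq20b$, by~\eqref{eq:tent}. Moreover, the
conclusions of Theorems~\ref{thm:mono} and~\ref{thm:FH} also hold whenever
$\lambda(\Omega,b)\leq\varepsilon_0b$, with $\varepsilon_0$ universal
(Proposition~\ref{prop:small}). Discard those $\kappa$ for which
$\varepsilon_0M^{-4}\leq\kappa^2\ell_i^2\leq20M^2$ for some $i$. For any other
$\kappa$, both conclusions hold at every solution $b$ of
$\lambda(\Omega,b)=\kappa^2$. The continuous function $\lambda(\Omega,\cdot)$
goes from $0$ to $+\infty$, by~\eqref{eq:lower}, and can cross the level
$\kappa^2$ only strictly upwards. Hence it crosses exactly once. At that point
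$\lambda(\Omega^*,b)\geq\kappa^2$, and the monotonicity in (K1) gives the
inequality.
\end{proof}

\subsection{Strategy and organization}

We scale the field to one and argue by contradiction, with $M\to\infty$. If
$b\notin E_M(\Omega)$, then at the magnetic scale the domain either degenerates
or looks everywhere like a cone. Section~\ref{sec:prelim} makes this precise, and
shows that a small corrugation of any wavelength lowers the energy of the
half-plane.

Section~\ref{sec:mono} proves Theorem~\ref{thm:mono}. A commutator identity
treats energies above $b/2$, and the torsion function treats energies that are
small compared with $b$. In between, the ground state lives near a bounded number
of corners, and a gauge that vanishes at all of them rules out flux oscillations.

For Theorem~\ref{thm:FH}, a visible corner is dealt with by (K3), which leaves
Theorem~\ref{thm:flat}. Asymptotics alone cannot prove that theorem, since it is
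an equality for the disk. They do confine a competitor to a bounded number of
magnetic lengths from a circle (Section~\ref{sec:FH}). For such competitors we
build, in Section~\ref{sec:local}, a trial state from the exact ground state of
the disk. This comparison, mode by mode, is in the spirit of Fuglede's treatment
of nearly spherical sets~\cite{Fuglede}.

\subsection{Further questions}

Our results fall short of the full conjectures: we do not decide what happens for
$b\in E_M(\Omega)$, we do not treat nonconvex domains, and our arguments give no
numerical value for $M_0$. We know of no convex domain for which either statement
fails. The proof of Theorem~\ref{thm:FH} isolates what is missing at large flux.
It would give~\eqref{eq:FH} for all convex domains above a universal value of
$b|\Omega|$ if (K3) were extended from sectors to all unbounded convex domains
other than the plane and half-planes.

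\section{The half-plane and local limits of convex domains}\label{sec:prelim}

From now on the field is one, unless it is displayed. We write $D=\nabla-i\A$ and
$q[u]=\int|Du|^2$. The letters $c$ and $C$ denote positive constants, universal
unless we say otherwise.

\subsection{A corrugated half-plane}

Put $Y_0=t-\xi_0$. We recall from~\cite[Section~3.2]{FHbook} that
\begin{equation}\label{eq:moments}
 \int_0^\infty Y_0\varphi^2=0,\qquad
 \int_0^\infty Y_0^2\varphi^2=\frac{\Theta_0}2,\qquad
 \int_0^\infty Y_0^3\varphi^2=\frac{C_1}2 .
\end{equation}
These relations, and the equation for $\varphi$ tested against $t\varphi$, give
\begin{equation}\label{eq:moments2}
 \int_0^\infty(2tY_0^2-t^2Y_0)\varphi^2=\frac{C_1}2,\qquad
 \int_0^\infty t\bigl(\varphi'^2+(Y_0^2-\Theta_0)\varphi^2\bigr)=\frac{3C_1}2 .
\end{equation}
They also show that $P_0(t)=2\int_t^\infty Y_0\varphi^2-\Theta_0\varphi(t)^2$
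satisfies
\begin{equation}\label{eq:P0}
 P_0(0)<0,\qquad\int_0^\infty P_0=0,\qquad\int_0^\infty tP_0=\frac{C_1}2 .
\end{equation}

Let $y$ be a nonzero real solution of $-y''+x^2y=\Theta_0y$ that decays at
$+\infty$. It has no real zero, because $\Theta_0<1$. For $k\in\R$ put
$y_k(t)=y(t-k)/y(-k)$ and $\sigma(k)=-y_k'(0)$. Then
\begin{equation}\label{eq:sigma}
 \sigma(k)=\int_0^\infty y_k'^2+\bigl((t-k)^2-\Theta_0\bigr)y_k^2\dd t\geq0,
 \qquad \sigma'(k)=k^2-\Theta_0-\sigma(k)^2,
\end{equation}
and $y_{\xi_0}=\varphi/\varphi(0)$, so that $\sigma(\xi_0)=0$.

\begin{lemma}\label{lem:sigma}
For $\mu>0$, the numbers $\sigma_\pm=\sigma(\xi_0\pm\mu)$ satisfy
$\sigma_++\sigma_-<2\xi_0\mu^2$.
\end{lemma}

\begin{proof}
As functions of $\mu$ they solve
$\sigma_\pm'=2\xi_0\mu\pm(\mu^2-\sigma_\pm^2)$, with $\sigma_\pm(0)=0$.

First, $\sigma_-<\mu$. This is true for small $\mu$. At a first point of equality
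we would have $2\xi_0\mu\geq1$. The equation
$(\sigma_--\mu)'=2\xi_0\mu-1+(\sigma_-+\mu)(\sigma_--\mu)$ would then give
$\sigma_->\mu$ from there on. Thus $\sigma_-\geq\xi_0\mu^2-C$, hence
$\sigma_-'\geq\sigma_-^2/2$ for large $\mu$, and $\sigma_-$ would blow up.

Next, $(\sigma_+-\sigma_-)'=2\mu^2-\sigma_+^2-\sigma_-^2$ is positive for small
$\mu$, and also wherever $\sigma_+=\sigma_-$. Therefore
$\sigma_+>\sigma_-\geq0$, and
$(\sigma_++\sigma_-)'=4\xi_0\mu-(\sigma_+^2-\sigma_-^2)<4\xi_0\mu$.
\end{proof}

\begin{lemma}\label{lem:corrugation}
Let $\mu>0$, and for $s\in\R$ and $t>0$ put
\[
 \J^\epsilon=|1+\epsilon e^{i\mu s-\mu t}|^2,\qquad
 Y^\epsilon=Y_0-\int_t^\infty(\J^\epsilon-1)\dd t'.
\]
There are $w_\pm\in C_c^\infty([0,\infty))$ such that, with
$v=\varphi+\epsilon(w_+e^{i\mu s}+w_-e^{-i\mu s})$, the mean over $s$ of
\[
 \int_0^\infty|\partial_tv|^2+|(\partial_s+iY^\epsilon)v|^2
 -\Theta_0\J^\epsilon|v|^2\dd t
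\]
equals $\mathcal S\epsilon^2+o(\epsilon^2)$, with $\mathcal S<0$.
\end{lemma}

\begin{proof}
The map $\Psi(\zeta)=\zeta+\epsilon e^{i\mu\zeta}/(i\mu)$, where $\zeta=s+it$,
has Jacobian $\J^\epsilon$. It sends the half-plane onto $\{t>-h(s)\}$, with
$h=2\delta\cos\mu s+O(\delta^2)$ and $\delta=\epsilon/(2\mu)$. On this domain
consider
\[
 U=y_{\xi_0}+\frac\delta\mu\bigl(e^{i\mu s}y_{\xi_0-\mu}-e^{-i\mu s}y_{\xi_0+\mu}\bigr),
 \qquad e=|\partial_tU|^2+|(\partial_s+iY_0)U|^2-\Theta_0|U|^2 .
\]
By~\eqref{eq:sigma}, the mean of $\int_0^\infty e\dd t$ is
$\delta^2\mu^{-2}(\sigma_++\sigma_-)$. For $t=O(\delta)$ we have
$e=-2\xi_0(h+t)+O(\delta^2)$, so that
$\int_{-h}^0e\dd t=-\xi_0h^2+O(\delta^3)$. The mean energy of $U$ is therefore
\[
 \delta^2\bigl(\mu^{-2}(\sigma_++\sigma_-)-2\xi_0\bigr)+O(\delta^3),
\]
and the coefficient is negative by Lemma~\ref{lem:sigma}.

The form $\Psi^*(Y_0\,ds)-Y^\epsilon ds$ is closed and periodic, and decays as
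$t\to\infty$. It thus equals $d\chi$ with $\chi=O(\epsilon)$ periodic. By
conformal and gauge invariance, $\varphi(0)e^{i\chi}\,U\circ\Psi$ has an energy
of the required kind. This function equals
$\varphi+\epsilon(w_+e^{i\mu s}+w_-e^{-i\mu s})+O(\epsilon^2)$, with rapidly
decaying $w_\pm$. The term $O(\epsilon^2)$ does not affect $\mathcal S$, because
$\varphi$ is a null vector of the unperturbed form. Finally we truncate $w_\pm$.
\end{proof}

\subsection{Local estimates in convex domains}

For the standard facts of convex geometry used below, see~\cite{Schneider}.

\begin{lemma}\label{lem:john}
Let $G$ be a bounded convex domain of diameter $d$ and width $\wid$. Then
\begin{gather}
 \Lambda(G)\geq c\min\{\wid^2,\wid/d\},\label{eq:lower}\\
 \int_G|v|^2\leq C\int_G\bigl(\wid^{-2}\dist(x,\partial G)^2|v|^2+d^2|\nabla v|^2\bigr)
 \qquad(v\in H^1(G)).\label{eq:poincare}
\end{gather}
\end{lemma}

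\begin{proof}
By John's theorem, $G$ is an affine image of a convex set $\{r<\varrho(\phi)\}$
with $1\leq\varrho\leq2$. The map
$(r,\phi)\mapsto\bigl(r/\varrho(\phi),\,2\pi\int_0^\phi\varrho^2/\int_0^{2\pi}\varrho^2\bigr)$
sends this set onto $\D$, is uniformly bi-Lipschitz, and has constant Jacobian.
We obtain a bi-Lipschitz map $T\colon\D\to G$ with $|\nabla T|\leq Cd$ and
constant Jacobian $\beta\geq c\,\wid d$, such that $T(B_{1/2})$ stays at distance
$c\,\wid$ from $\partial G$. Hence $\Lambda(G)\geq cd^{-2}\lambda(\D,\beta)$. The
function $\lambda(\D,\beta)$ is continuous and positive, and behaves like
$\beta^2/8$ at zero and like $\Theta_0\beta$ at infinity. This
gives~\eqref{eq:lower}. Inequality~\eqref{eq:poincare} follows in the same way
from Poincar\'e's inequality in $\D$.
\end{proof}

Let $K$ be convex and $z\in\overline K$. We put $K(z,r)=K\cap(z+B_r)$ and denote
its width by $\wid(z,r)$. By convexity, $\wid(z,r)/r$ and $|K(z,r)|/r^2$ are
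nonincreasing in $r$. The trial state $(1-|x-z|/r)_+$, in a Landau gauge adapted
to a thinnest strip containing $K(z,r)$, therefore gives
\begin{equation}\label{eq:tent}
 \Lambda(K)\leq16r^{-2}+\wid(z,r)^2;
 \qquad\text{in particular }\Lambda(K)\leq20 .
\end{equation}

\subsection{Local limits}

Let $(K_j)$ be bounded convex domains with $\inf_j\Lambda(K_j)>0$.
By~\eqref{eq:tent}, all the sets $K_j(z,1)$ contain disks of a fixed radius.
Given $z_j\in\overline{K_j}$, a subsequence of $K_j-z_j$ thus converges, locally
in the Hausdorff sense, to a convex domain $K_\infty$. We call $K_\infty$ a
\emph{local limit}. Let $\lambda_r(K,z,b)$ be defined like $\lambda(K,b)$, but
with trial states that vanish outside $K(z,r)$. Along the subsequence,
\begin{equation}\label{eq:limits}
 \limsup\lambda(K_j,b)\leq\lambda(K_\infty,b),\qquad
 \liminf\lambda_r(K_j,z_j,b)\geq\lambda_r(K_\infty,0,b).
\end{equation}
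The first inequality is obtained with trial states in $C_c^\infty(\R^2)$. The
second follows from Rellich's theorem, since the sets $K_j(z_j,2r)$ have
uniformly bounded $H^1$ extension operators. In particular, $\lambda$ is
continuous under Hausdorff convergence of bounded convex domains, and (K2) holds
for all of them. The IMS localization formula gives
\begin{equation}\label{eq:IMS}
 \int_K|(\nabla-ib\A)v|^2\geq\Bigl(\inf_z\lambda_r(K,z,b)-Cr^{-2}\Bigr)\int_K|v|^2,
\end{equation}
where $z$ runs over the points of $K$ within distance $r$ of the support of $v$.

If $1\notin E_M(K)$, each arc $\Gamma_i$ is either \emph{long}, $\ell_i>M$, or
\emph{short}, $\ell_i<M^{-2}$. We call a maximal string of consecutive short arcs
a \emph{cluster}. It has length at most $1/M$. Its \emph{angle} is $2\pi/M$ times
the number of its arcs.

\begin{lemma}\label{lem:cones}
Suppose that $\inf_j\Lambda(K_j)>0$ and $1\notin E_{M_j}(K_j)$, where
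$M_j\to\infty$. There is $\alpha_0>0$ such that every local limit is the plane or
a sector of opening $\alpha\in[\alpha_0,\pi]$. If $\alpha<\pi$, the vertex is the
limit of clusters whose angles tend to $\pi-\alpha$.
\end{lemma}

\begin{proof}
For large $j$ there is a long arc, since $K_j$ contains a disk of fixed radius. A
boundary arc of length $M_j$ meets at most two long arcs and one cluster, and
along a long arc the normal turns by at most $2\pi/M_j$. Hence every component of
$\partial K_\infty$ is a union of two half-lines, and a vertex can only come from
clusters as described. Thus $K_\infty$ is the plane, a sector or a strip. The
opening of a sector is bounded below, because each $K_\infty(z,1)$ contains a
disk of fixed radius.

Suppose that $K_j-z_j$ converges to a strip. Take supporting lines of $K_j$ near
$z_j$, one on either side. In one of the two directions along the strip these
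lines do not diverge, so the corresponding part of $K_j$ lies in a half-strip of
bounded width. Let $z_j'$ be a point of $\overline{K_j}$ that is farthest in this
direction. Then $|z_j'-z_j|\to\infty$, and a local limit at $z_j'$ is contained
in a half-strip. This is not on our list, a contradiction.
\end{proof}

\section{Monotonicity in the field strength}\label{sec:mono}

Let $K$ be bounded and convex, let $\Lambda=\Lambda(K)$, and let $u$ be a
normalized ground state. Its current $\mathbf j=\Im(\bar uDu)$ is orthogonal to
gradients. Hence
\[
 \M(u)=-2\int_K\mathbf a\cdot\mathbf j
\]
is the same for all bounded vector fields $\mathbf a$ with $\curl\mathbf a=1$.
Using $u$ as a trial state for the potential $\A+t\mathbf a$, we get
\begin{equation}\label{eq:semiconcave}
 \lambda(K,1+t)\leq\Lambda+t\M(u)+t^2\int_K|\mathbf a|^2|u|^2 .
\end{equation}
By analytic perturbation theory, $\lambda'_+(K,1)=\min\M(u)$ and
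$\lambda'_-(K,1)=\max\M(u)$, over all normalized ground states. In view
of~\eqref{eq:scaling}, we have to prove that $\M(u)\geq c\Lambda$ when
$1\notin E_M(K)$.

Let $\Q\geq0$ be the form $q-\Lambda\|\cdot\|^2$. If $F$ is Lipschitz,
subtracting $\Q(u,\bar Fv)=0$ from $\Q(Fu,v)$ gives
\begin{equation}\label{eq:multiplier}
\begin{gathered}
 \Q(Fu,v)=\int_K\nabla F\cdot\bigl(u\overline{Dv}-\bar v\,Du\bigr),\\
 \Q[Fu]=\int_K|\nabla F|^2|u|^2+2\Im(\bar F\nabla F)\cdot\mathbf j .
\end{gathered}
\end{equation}
Since $[D_1,D_2]=-i$, we also have
\begin{equation}\label{eq:curlj}
 \curl\mathbf j=2\Im(\overline{D_1u}\,D_2u)-|u|^2 .
\end{equation}

\subsection{Large energies}

Testing a second variation with the derivatives of the solution is a classical
way of using convexity; for the Ginzburg--Landau functional, see Jimbo and
Sternberg~\cite{JS}. Here one of the derivatives is completed to a generator of
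magnetic translations.

\begin{proposition}\label{prop:large}
One has $\M(u)\geq2\Lambda-1$.
\end{proposition}

\begin{proof}
After scaling, the statement says that $(\lambda(K,b)-b)/b^2$ is nondecreasing
in $b$. By continuity we may therefore assume that $K$ is smooth. Put
$D_\pm=D_1\pm iD_2$ and $\beta=2\Im\int_K\overline{D_1u}\,D_2u$. Then
\[
 D_\mp D_\pm u=(\pm1-\Lambda)u,\qquad
 (-D^2-\Lambda)D_\pm u=\mp2D_\pm u,\qquad
 \|D_\pm u\|^2=\Lambda\mp\beta .
\]
Let $\nu$, $\tau$ and $\kappa\geq0$ be the outer normal, the positively oriented
tangent and the curvature of $\partial K$. Differentiating $\nu\cdot Du=0$ along
the boundary gives
$\frac12\partial_\nu|Du|^2=-\kappa|Du|^2-\mathbf j\cdot\tau$. Moreover
$\int_{\partial K}\mathbf j\cdot\tau=\beta-1$, by~\eqref{eq:curlj}. Green's
formula now yields
\[
 \Q[D_+u]+\Q[D_-u]=4\beta+\int_{\partial K}\partial_\nu|Du|^2\leq2(1+\beta).
\]
With $\bar z=x_1-ix_2$, formula~\eqref{eq:multiplier} gives
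$\Q[\bar zu]=2+2\M(u)$ and $\Q(\bar zu,D_-u)=-(1+2\Lambda+\beta)$. Consequently
\[
 0\leq\Q[\bar zu+D_-u]+\Q[D_+u]\leq2+2\M(u)-4\Lambda .\qedhere
\]
\end{proof}

\subsection{Small energies}

\begin{proposition}\label{prop:small}
There is a universal $\varepsilon_0>0$ such that $\Lambda(K)\leq\varepsilon_0$
implies $\M(u)\geq c\Lambda(K)$ and $\Lambda(K)\leq\Lambda(K^*)$. The last
inequality is strict if $|K|\geq\pi$.
\end{proposition}

\begin{proof}
The comparison with $K^*$ follows from (K2), once we take
$\varepsilon_0<\inf_{R\geq1}\Lambda(B_R)$. Let $h$ be the torsion function of
$K$, so that $-\Delta h=1$ and $h=0$ on $\partial K$. With
$\mathbf a=(\partial_2h,-\partial_1h)$, formula~\eqref{eq:curlj} gives
\begin{equation}\label{eq:torsion}
 \M(u)=-2\int_Kh\curl\mathbf j\geq2\int_Kh|u|^2-2\int_Kh|Du|^2 .
\end{equation}
Put $\ell=\Lambda^{-1/2}$. We shall cover $K$ by sets $K(z,r)$ whose centers form
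a maximal $r$-separated subset of $K$; their overlap is bounded.

\emph{The first term.} By~\eqref{eq:tent}, $\wid(z,6\ell)^2\geq\Lambda/2$ for all
$z$. Hence $\wid(z,\delta\ell)\geq c\delta\sqrt\Lambda$ for $\delta\leq1$. We
apply~\eqref{eq:poincare} to $|u|$ on a covering with $r=\delta\ell$. Since
$h\geq\dist(\cdot,\partial K)^2/4$ and $|\nabla|u||\leq|Du|$, we get
\[
 1\leq C\delta^{-2}\Lambda^{-1}\int_Kh|u|^2+C\delta^2 .
\]
A small fixed $\delta$ gives $\int_Kh|u|^2\geq c\Lambda$.

\emph{The second term.} Let $\mathcal T=\{z\in K\colon\wid(z,\ell)\leq C'/\ell\}$.
If the constant $C'$ is large enough, then~\eqref{eq:lower} and a covering with
$r=\ell$ give
\[
 10\Lambda\int_{\{\dist(\cdot,\mathcal T)>\ell\}}|v|^2\leq q[v]\qquad(v\in H^1(K)).
\]
In particular $\mathcal T\neq\emptyset$. Put $W=1+\dist(\cdot,\mathcal T)/\ell$.
By~\eqref{eq:multiplier}, $q[Wu]\leq\Lambda(\|Wu\|^2+1)$. Thus
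$\|Wu\|^2\leq4+(\|Wu\|^2+1)/10$, so that $\|Wu\|^2\leq5$ and
$\int_KW^2|Du|^2\leq14\Lambda$.

Given $z\in\mathcal T$, choose Cartesian coordinates centered at $z$ such that
$|x_2|\leq C'/\ell$ on $K(z,\ell)$. By convexity, the function
$C'^2\Lambda(1+\Lambda|x|^2)-x_2^2$ is nonnegative on $K$. For small
$\varepsilon_0$ its Laplacian is at most $-1$, so it dominates $h$. It follows
that $h\leq C\Lambda W^2$, and hence $\int_Kh|Du|^2\leq C\Lambda^2$. We insert the
two estimates in~\eqref{eq:torsion}.
\end{proof}

\subsection{Intermediate energies}

A state spread over several distant corners encloses a large flux. The next lemma
shows that this flux does not enter~\eqref{eq:semiconcave}.

\begin{lemma}\label{lem:gauge}
Let $Z\subset\R^2$ consist of $p\geq1$ points. There is a vector field
$\mathbf a$ on $\R^2$ with $\curl\mathbf a=1$ and
$|\mathbf a|\leq2p^2\dist(\cdot,Z)$.
\end{lemma}

\begin{proof}
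For $x\notin Z$ choose, measurably, a sector $V_x$ with vertex $x$ and opening
$\pi/p$, whose directions make an angle at least $\pi/(2p)$ with all the vectors
$z-x$, $z\in Z$. For $y\in V_x$ we then have
$\dist(y,Z)\geq|y-x|\sin(\pi/2p)\geq|y-x|/p$. The field
\[
 \mathbf a_x(y)=\frac p\pi\,\mathbf 1_{V_x}(y)\,\frac{(y-x)^\perp}{|y-x|^2}
\]
has curl $\delta_x$. Hence $\mathbf a=\int\mathbf a_x\dd x$ has curl one, and
$|\mathbf a(y)|\leq(p/\pi)\cdot2\pi p\dist(y,Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
If the theorem fails, there are $M_j\to\infty$, convex domains $K_j$ with
$1\notin E_{M_j}(K_j)$, and normalized ground states $u_j$ with
$\M(u_j)\leq\Lambda(K_j)/j$. We may assume that $\Lambda(K_j)\to\Lambda_*$. By
Propositions~\ref{prop:large} and~\ref{prop:small},
$\varepsilon_0\leq\Lambda_*\leq1/2$.

Every local limit $K_\infty$ is a cone, by Lemma~\ref{lem:cones}. Therefore
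$\lambda(K_\infty,b)=b\Lambda(K_\infty)\geq b\Lambda_*$, by~\eqref{eq:scaling}
and~\eqref{eq:limits}. Letting $r\to\infty$ in~\eqref{eq:IMS}, we obtain
\begin{equation}\label{eq:linear}
 \liminf\lambda(K_j,b)\geq b\Lambda_*\qquad\text{for each }b>0 .
\end{equation}

The map $(r,\phi)\mapsto(r,\pi\phi/\alpha)$ from $S_\alpha$ to the half-plane
shows that $\Lambda(S_\alpha)\geq\alpha\Theta_0/\pi$; see also~\cite{Bonnaillie}.
This exceeds $0.53$ if $\alpha\geq0.9\pi$. Let $Z_j$ contain one point of each
cluster of angle at least $\pi/20$; it has at most $40$ points.

Fix $r$ so that the error in~\eqref{eq:IMS} is less than $0.01$, and then $r'$
large in terms of $r$ and $\alpha_0$. If $\dist(z_j,Z_j)\geq r'$, any local limit
at $z_j$ agrees in $B_{2r}$ with the plane or with a sector of opening at least
$0.9\pi$. By~\eqref{eq:limits} and~\eqref{eq:IMS}, for large $j$,
\[
 q[v]\geq0.52\|v\|^2\qquad\text{if }v=0\text{ on }\{\dist(\cdot,Z_j)<r+r'\}.
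\]
In particular $Z_j\neq\emptyset$. Take $v=(\dist(\cdot,Z_j)-r-r')_+u_j$. Then
$q[v]\leq\Lambda(K_j)\|v\|^2+1$ by~\eqref{eq:multiplier}, so that
$\int\dist(\cdot,Z_j)^2|u_j|^2$ is bounded. We use the field of
Lemma~\ref{lem:gauge} in~\eqref{eq:semiconcave}. Together with~\eqref{eq:linear},
this gives $\liminf\M(u_j)\geq\Lambda_*-C''t$ for all $t>0$, with $C''$
independent of $t$. This contradicts $\limsup\M(u_j)\leq0$.
\end{proof}

\section{Domains close to a large disk}\label{sec:local}

The following result does not require convexity.

\begin{theorem}\label{thm:local}
For every $C_0>0$ there is $R_0$ with the following property. Let $R\geq R_0$,
and let $\Phi$ map $B_R$ conformally onto a bounded domain $K$ of area $\pi R^2$.
Suppose that
\[
 \Phi'(z)=c_0+\sum_{m\geq2}c_m(z/R)^m,\qquad c_0>0,\qquad
 0<\sum_{m\geq2}|c_m|^2\leq C_0R^{-2}.
\]
Then $\Lambda(K)<\Lambda(B_R)$.
\end{theorem}

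The $m$-th mode has frequency $\mu_m=m/R$ along the boundary. We call it
\emph{low} if $\mu_m\leq\underline\mu$, \emph{high} if $\mu_m\geq\overline\mu$,
and \emph{intermediate} otherwise. The absolute constants
$\underline\mu<1<\overline\mu$ are chosen below. A high mode lowers the energy by
adding mass near the boundary, and an intermediate one by
Lemma~\ref{lem:corrugation}. A low mode is neutral to leading order, until the
amplitude is shifted towards the points of larger curvature.

In this section $o(1)$ refers to $R\to\infty$, uniformly in $\Phi$ and $m$. The
constants $c$ and $C$ may depend on $C_0$, $\underline\mu$ and $\overline\mu$,
whereas $C_*$ depends on none of them.

\subsection{The ground state of the disk}

Write $\lambda=\Lambda(B_R)$, and let $u=f(r)e^{in\phi}$ be the ground state from
(K1), normalized by $f(R)=\varphi(0)$. Put
\[
 t=R-r,\quad Y=\frac nr-\frac r2,\quad k=-Y(R),\quad
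 P(r)=2\int_0^rYf^2\dd r'-\lambda f^2,\quad \omega=\Bigl(\frac rR\Bigr)^R .
\]
Then
\begin{equation}\label{eq:radial}
 f''+\frac{f'}r=(Y^2-\lambda)f,\qquad f'(R)=0,\qquad rY=\frac{t(R+r)}2-Rk .
\end{equation}
By (K1), $\lambda\to\Theta_0$ and $k\to\xi_0$. Hence $Y\to Y_0$ and
$f\to\varphi$, as functions of $t$, locally uniformly and with their derivatives.
For each $p$ we have $Y^2-\lambda\geq(pR/r)^2$ when $t\geq t_p$, so $f$ can be
compared with $r^{pR}$ by the maximum principle. Since
$|Y|+(1+t)R/r\leq C_*\omega^{-1}$, we obtain, for large $R$,
\begin{equation}\label{eq:decay}
 f+|f'|+|f''|+|P|+|P'|\leq C_p\,\omega^p\leq C_pe^{-pt}\qquad\text{for each }p .
\end{equation}
This justifies passing to the limit in the integrals below. In particular
$P\to P_0$.

\subsection{A first trial state}

Put $g=c_0(\Phi'-c_0)=\sum_{m\geq2}g_m(z/R)^m$, and let
$S=\sum|g_m|^2/(m+1)$ be the mean of $|g|^2$ over $B_R$. The area constraint
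gives $1-o(1)\leq c_0\leq1$ and
\[
 \J\coloneqq|\Phi'|^2=1+\J_1+c_0^{-2}\J_2,\qquad \J_1=2\Re g,\qquad \J_2=|g|^2-S .
\]
We measure $g$ by
\[
 N^2=N(g)^2=\sum_{m\geq2}N_m^2,\qquad N_m^2=\frac{R|g_m|^2}{1+\mu_m}.
\]
Let $\epsilon_m(\phi)=\Re(g_me^{im\phi})$. Define $a=a_1+c_0^{-2}a_2$ by
$a_1=\sum\alpha_m(r)\epsilon_m(\phi)$ and
\[
 r\alpha_m=
 \begin{cases}
 Rk-2\int_r^R(r'/R)^mr'\dd r'&\text{for low }m,\\[2pt]
 2r^2(r/R)^m/(m+2)&\text{otherwise,}
 \end{cases}
 \qquad
 ra_2=-\int_r^R\J_2\,r'\dd r' .
\]
Then $\partial_r(ra)=r(\J-1)$, and $a(R,\cdot)$ has mean zero. Since
$\int_{B_R}(\J-1)=0$, the potential $\A+a\mathbf e_\phi$ is gauge equivalent to
$\Phi^*\A$ in the punctured disk. By conformal invariance, it suffices to find a
function on which
\[
 \Q_\Phi[v]=\int_{B_R}|(D-ia\mathbf e_\phi)v|^2-\lambda\J|v|^2
\]
is finite and negative.

We start from $v=u+w$, where $w=e^{in\phi}\sum w_m$ and
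\[
 w_m=
 \begin{cases}
 -\epsilon_m(\phi)\,tf'(r)&\text{for low }m,\\
 g_me^{im\phi}w_+(t)+\bar g_me^{-im\phi}w_-(t)&\text{for intermediate }m,\\
 0&\text{for high }m.
 \end{cases}
\]
Here $(w_+,w_-)$ is given by Lemma~\ref{lem:corrugation} for $\mu=\mu_m$. Since
$\mathcal S$ is continuous in $\mu$, we can take these pairs from a fixed finite
family, with $\mathcal S\leq-c$ for all $\mu\in[\underline\mu,\overline\mu]$.

For each $p$ we have
\begin{equation}\label{eq:bounds}
\begin{gathered}
 \int_{B_R}\omega^{-p}(|w|^2+|Dw|^2)
 +\int_{B_R}\omega^4\bigl(a_1^2+\J_1^2+|a_2|+|\J_2|\bigr)\leq C_pN^2,\\
 \sup\,\omega^{-p}(|w|+|Dw|)=o(1),\qquad\sup\,\omega|a_2|=o(1).
\end{gathered}
\end{equation}
The first line follows from~\eqref{eq:decay}, Parseval's identity, and, for
$a_2$, Fubini's theorem. For the second we use
$\sum_{m\leq\overline\mu R}|g_m|\leq CR^{-1/2}$ and Hilbert's inequality, which
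gives $\int_0^R|g(re^{i\phi})|^2\dd r\leq\pi R\sum|g_m|^2\leq C/R$.

Consider the energy of $v$ along a ray,
\[
 \E(\phi)=\int_0^R\bigl(|(D-ia\mathbf e_\phi)v|^2-\lambda\J|v|^2\bigr)r\dd r ,
\]
and expand it in powers of $g$. The term of order zero vanishes
by~\eqref{eq:radial}. Using $-2\int_0^Ra_2Yf^2r\dd r=\int_0^R\J_2(P+\lambda f^2)r\dd r$,
we find that the next two are
\begin{align*}
 \E_1&=\int_0^R\bigl[2\Re(\overline{Du}\cdot Dw-\lambda\bar uw)
 -(2a_1Y+\lambda\J_1)f^2\bigr]r\dd r,\\
 \E_2&=\int_0^R\bigl[|Dw-ia_1u\,\mathbf e_\phi|^2-\lambda|w|^2
 -2(a_1Y+\lambda\J_1)\Re(\bar uw)+\J_2P\bigr]r\dd r .
\end{align*}
Each remaining term contains the factor $c_0^{-2}-1$, or has order at least three
and contains $w$, $Dw$ or $a_2$. By~\eqref{eq:bounds}, with norms taken in
$L^1(d\phi)$,
\begin{equation}\label{eq:expansion}
 \|\E-\E_1-\E_2\|_1=o(1)N^2,\qquad\|\E_2\|_1\leq CN^2 .
\end{equation}
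We write $\E_2[g]$ when the quadratic dependence on $g$ matters.

\subsection{The linear and quadratic terms}

\begin{lemma}\label{lem:linear}
One has $\E_1=\sum\Re(d_mg_me^{im\phi})$, with $|d_m|\leq C\min\{m,R\}$. If
$\underline\mu$ is small enough and $R$ is large, then $d_m$ is real and
$d_m\leq-C_1m/3$ for all low $m\geq2$.
\end{lemma}

\begin{proof}
The form of $\E_1$ and the bound $|d_m|\leq CR$ are immediate, and the latter is
enough if $m$ is not low. If $m$ is low, then $w_m$ is real and contributes
nothing to $\E_1$, by~\eqref{eq:radial}. Thus
\[
 d_m=-2\int_0^R\Bigl(\alpha_mY+\lambda\Bigl(\frac rR\Bigr)^m\Bigr)f^2r\dd r
 =-2Rk\int_0^RYf^2\dd r+2\int_0^R\Bigl(\frac rR\Bigr)^mP\,r\dd r .
\]
These formulas also define $d_0$. Since $(r/R)^m=1-\mu_mt+O(\mu_m^2t^2)$, it
follows from~\eqref{eq:P0} that
\[
 |d_m-d_0+C_1m|\leq\bigl(C_*\mu_m+o(1)\bigr)m .
\]
By~\eqref{eq:radial} we have $r\alpha_0=-2rY-Rk$, whence
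$d_0=\int_0^R(4rY^2-2\lambda r+2RkY)f^2\dd r$. Multiplying the equation
in~\eqref{eq:radial} by $2rtf'+Rf$ and integrating with respect to $dr$ gives
\[
 \int_0^R\bigl[2t(rY+\lambda)+2R(Y^2-\lambda)\bigr]f^2\dd r=\int_0^R\frac Rrff'\dd r .
\]
We subtract this from $d_0$ and use $Rk-tr=t^2/2-rY$. By~\eqref{eq:moments2},
\[
 d_0=\int_0^R(t^2Y-2tY^2)f^2\dd r+\int_0^R\frac Rrff'\dd r
 \longrightarrow-\frac{C_1}2+\frac{\varphi(0)^2}2=C_1 .
\]
Hence $|d_m+C_1(m-1)|\leq(C_*\mu_m+o(1))m$, and $m-1\geq m/2$.
\end{proof}

\begin{lemma}\label{lem:quadratic}
If $g$ contains only modes with $\mu_m\leq\mu\leq\underline\mu$, then
\begin{equation}\label{eq:neutral}
 \|\E_2[g]\|_1\leq\bigl(C_*\mu+o(1)\bigr)N(g)^2 .
\end{equation}
If $\overline\mu$ is large enough, then for general $g$ and large $R$,
\begin{equation}\label{eq:quadratic}
 \int_0^{2\pi}\E_2\dd\phi\leq\sum_{m\text{ low}}\bigl(C_*\mu_m+o(1)\bigr)N_m^2
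 -c\sum_{m\text{ not low}}N_m^2 .
\end{equation}
\end{lemma}

\begin{proof}
For~\eqref{eq:neutral}, put $\epsilon=\sum\epsilon_m$. In $\E_2$, drop the
angular derivative of $\epsilon$, replace $a_1$ by $(\xi_0-2t)\epsilon$, replace
$\J_1$ and $\J_2$ by their values at $r=R$, and replace $f$, $Y$, $P$, $\lambda$
and $r\dd r$ by $\varphi$, $Y_0$, $P_0$, $\Theta_0$ and $R\dd t$. By Parseval's
identity and~\eqref{eq:decay}, the error in $L^1$ is at most
$(C_*\mu+o(1))N^2$. What remains vanishes identically. Indeed, the term
containing $\J_2$ is a multiple of $\int P_0=0$. The other terms give
$R\epsilon^2$ times a constant. Up to $\int P_0$, this constant is the
coefficient of $\delta^2$ in
\[
 \int_0^\infty|\partial_t\varphi_\delta|^2
 +(1+\delta)^2\Bigl[\bigl((1+\delta)t-\xi_0\bigr)^2-\Theta_0\Bigr]\varphi_\delta^2\dd t,
 \qquad\varphi_\delta(t)=\varphi\bigl((1+\delta)t\bigr),
\]
and this integral is zero for all $\delta>-1$.

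Distinct modes are orthogonal in $\int\E_2\dd\phi$, so it suffices to
prove~\eqref{eq:quadratic} for a single mode. For a low mode we
use~\eqref{eq:neutral}. For the others, the constant $S$ in $\J_2$ contributes
$o(1)RS=o(1)N_m^2$, again because $\int P_0=0$. For an intermediate mode, passing
to the limit gives $2\pi R|g_m|^2(\mathcal S+o(1))$. Here we use that the limit
of $a_2$ and the corresponding term of $Y_0-Y^\epsilon$ differ by a constant,
which has no effect since $\int Y_0\varphi^2=0$. For a high mode we have $w=0$
and $|a_1|\leq2|g|/\mu_m$, while $|P-P_0(0)|\leq C_*t+o(1)$. The mean of $t$ with
respect to the weight $|g|^2$ is at most $1/\mu_m$. Therefore
\[
 \int_0^{2\pi}\E_2\dd\phi\leq\frac{\pi R^2|g_m|^2}{m+1}
 \Bigl(P_0(0)+\frac{C_*}{\mu_m}+o(1)\Bigr),
\]
and $P_0(0)<0$.
\end{proof}

\subsection{Modulating the amplitude}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $\tau_0=C_1/6$, and let $\tau\in(0,\tau_0)$ be small and independent of $R$.
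Put $\tau_m=\tau$ for $2\leq m\leq\tau^{-2}$, and $\tau_m=\tau_0$ for
$m>\tau^{-2}$. Split $g=g_<+g_>$ in the same way, and write $N_<=N(g_<)$ and
$N_>=N(g_>)$. Define
\[
 \eta(\phi)=\sum_{m\text{ low}}\frac{\tau_m}{\mu_m}\,\epsilon_m(\phi),\qquad
 G^2=R\sum_{m\text{ low}}\tau_m^2|g_m|^2 .
\]
Then $G\leq C_*(\tau N_<+N_>)$, and the Cauchy--Schwarz inequality gives
$\|\eta\|_\infty^2\leq C_0\sum\tau_m^2/m^2\leq C\tau^2$. Our trial state is
$(1+\eta)v$, for which
\begin{equation}\label{eq:modulated}
 \Q_\Phi[(1+\eta)v]=\int_0^{2\pi}(1+\eta)^2\E\dd\phi
 +\int_{B_R}|\nabla\eta|^2|v|^2+(1+\eta)\nabla\eta\cdot\nabla(|v|^2-f^2).
\end{equation}

We have $\int\E_1\dd\phi=0$. By Lemma~\ref{lem:linear},
\[
 2\int\eta\,\E_1\dd\phi+\int_{B_R}|\nabla\eta|^2|v|^2
 \leq R\sum_{m\text{ low}}\Bigl(-\frac{2\pi}3C_1\tau_m+(\pi+o(1))\tau_m^2\Bigr)|g_m|^2
 \leq-C_1\sum_{m\text{ low}}\tau_mN_m^2 .
\]
By orthogonality,
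$2\int\nabla\eta\cdot\nabla\Re(\bar uw)\leq C_*\sum_{m\text{ low}}\mu_mN_m^2$. We
now fix $\underline\mu$ so small that this term and the low part
of~\eqref{eq:quadratic} together use at most half of the gain
$C_1\tau_0N_m^2$, for each low $m>\tau^{-2}$. For $m\leq\tau^{-2}$ we have
$\mu_m=o(1)$. The terms considered so far, together with $\int\E_2\dd\phi$, thus
add up to at most
\[
 -c\,(\tau N_<^2+N_>^2),
\]
for large $R$, with $c$ independent of $\tau$.

It remains to bound the other terms in~\eqref{eq:modulated}. By
Lemma~\ref{lem:linear}, $\E_1$ has a primitive whose norm in $L^2(d\phi)$ is at
most $CN/\sqrt R$. Since $\|\eta'\|_2=\sqrt{\pi R}\,G$, an integration by parts
gives $|\int\eta^2\E_1\dd\phi|\leq C\tau GN$. Next,
$\|\E_2[g_<]\|_1=o(1)N_<^2$ by~\eqref{eq:neutral}, and polarization
of~\eqref{eq:expansion} gives $\|\E_2[g]-\E_2[g_<]\|_1\leq CN_>N$. Hence
\[
 \Bigl|\int(2\eta+\eta^2)\E_2\dd\phi\Bigr|\leq C\tau N_>N+o(1)N^2 .
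\]
By~\eqref{eq:bounds}, the rest of the last term in~\eqref{eq:modulated} is at
most $(C\tau+o(1))GN$. Taking~\eqref{eq:expansion} into account, we arrive at
\[
 \Q_\Phi[(1+\eta)v]\leq-c\,(\tau N_<^2+N_>^2)
 +C\tau(\tau N_<+N_>)(N_<+N_>)+o(1)N^2 .
\]
Since $C\tau N_<N_>\leq\frac c4N_>^2+c^{-1}C^2\tau^2N_<^2$ and $N>0$, the
right-hand side is negative if we first take $\tau$ small and then $R$ large.
\end{proof}

\section{The reverse Faber--Krahn inequality}\label{sec:FH}

We first prove Theorem~\ref{thm:flat}. If it fails, there is a sequence of
bounded convex domains $K$, none of them a disk, such that
\begin{equation}\label{eq:competitor}
 \Lambda(K)\geq\Lambda(B_R),\qquad\pi R^2=|K|,
\end{equation}
while the total curvature of the boundary arcs of unit length tends uniformly to
zero. We omit the index, and $o(1)$ now refers to this sequence. We shall show
that $K$ eventually satisfies the hypotheses of Theorem~\ref{thm:local}.

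\subsection{An inequality on the boundary}

Let $\gamma_0$ parametrize $\partial K$ by arclength, with
$\gamma_0'=e^{i\theta_0}$ and $\theta_0$ nondecreasing. Let
$\gamma=\gamma_0*\chi$, where $\chi$ is a smooth even probability density
supported in $[-1,1]$. The curve $\gamma$ has speed $1+o(1)$, turning number one,
and curvature $\kappa=(1+o(1))\,\chi*d\theta_0\geq0$. It therefore bounds a
smooth convex domain $\widetilde K\subset K$.

From now on we use the arclength $s\in\R/L\Z$ of $\gamma$, and put
$\widehat\kappa(s)=\int_{s-3}^{s+3}\kappa$ and
$\overline\kappa=\max\kappa=o(1)$. The oscillation of $\theta_0$ over the support
of the mollifier is at most $C\widehat\kappa(s)$. Hence $C\widehat\kappa(s)$
bounds $\kappa(s)$, the distance between corresponding points of the two curves,
the angle between their tangents, and the thickness of $K\setminus\widetilde K$
along the normal at $\gamma(s)$. By Blaschke's rolling theorem, the parallel
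coordinates $x=\gamma(s)+it\gamma'(s)$ are injective for $t<1/\overline\kappa$,
and $R\geq1/\overline\kappa\to\infty$. Also $L\geq6R$.

The next lemma uses the trial state of the strong-field theory~\cite{HM,FHbook},
with a free amplitude; compare the treatment of almost flat corners
in~\cite{BFKR}.

\begin{lemma}\label{lem:effective}
For all real $\eta\in H^1(\R/L\Z)$,
\begin{equation}\label{eq:effective}
 \int\bigl(\kappa-R^{-1}-C\kappa^2-CR^{-2}\bigr)\eta^2\dd s\leq C\int\eta'^2\dd s .
\end{equation}
\end{lemma}

\begin{proof}
In a suitable gauge, the covariant derivatives are $\partial_t$ and
$\partial_s+i(t-\xi-\kappa t^2/2)$. The constant $\xi$ is determined modulo
$2\pi/L$, and we take $|\xi-\xi_0|\leq\pi/L$. Let $u=\eta(s)F(t)$, where $F$ is
$\varphi$, continued smoothly to $t<0$ and cut off between $1/(4\overline\kappa)$
and $1/(2\overline\kappa)$. The density of $q[u]-\Theta_0\|u\|^2$ with respect to
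$ds\,dt$ is
\[
 \eta^2\Bigl[(1-\kappa t)(F'^2-\Theta_0F^2)
 +\frac{(t-\xi-\kappa t^2/2)^2}{1-\kappa t}F^2\Bigr]+\frac{\eta'^2F^2}{1-\kappa t}.
\]
By~\eqref{eq:moments} and~\eqref{eq:moments2}, the integral of the bracket over
$t>0$ is $-C_1\kappa+O(\kappa^2+R^{-2}+\overline\kappa^8)$. On
$K\setminus\widetilde K$ we have $|t|\leq C\widehat\kappa$, and there the bracket
is $O(\widehat\kappa+R^{-1})$, because $\varphi'(0)=0$ and $\xi_0^2=\Theta_0$.
Moreover $\|u\|^2\leq\int(1+C\widehat\kappa)\eta^2$, and
$\int\widehat\kappa^2\eta^2\leq C\int(\kappa^2\eta^2+\eta'^2)$.

By~\eqref{eq:competitor} and (K1),
$q[u]\geq(\Theta_0-C_1R^{-1}-CR^{-2})\|u\|^2$. Combining these facts
gives~\eqref{eq:effective} with an additional term
$C\overline\kappa^8\int\eta^2$ on the right. To remove it, let
$\kappa(s_0)=\overline\kappa$ and take $\eta=(1-\dist(s,s_0)/\ell)_+$, with
$\ell\geq6$. Since $\widehat\kappa(s_0)\geq c\overline\kappa$, we get
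$c\overline\kappa\leq C/\ell+C\ell(R^{-1}+\overline\kappa^8)$. If $\ell$ is a
large multiple of $1/\overline\kappa$, this yields
$\overline\kappa^2\leq C/R$. The additional term is thus absorbed by
$CR^{-2}\int\eta^2$.
\end{proof}

\subsection{Closeness to a circle}

Put $\varrho=L/(2\pi)$. After a rotation we can write
$\gamma'=e^{i(s/\varrho+\vartheta)}$, where $\vartheta$ is periodic with mean
zero. Then $\vartheta'=\kappa-1/\varrho$.

\begin{lemma}\label{lem:close}
One has $\varrho/R\to1$, $\|\vartheta\|_\infty=o(1)$, and
$\int(\vartheta^2+\widehat\kappa^2)\dd s\leq C/R$.
\end{lemma}

\begin{proof}
\emph{Step 1: the macroscopic shape.} Given an arc $I$, take
$\eta=(1-\dist(s,I)/\sqrt R)_+$ in~\eqref{eq:effective}. Uniformly in $I$, this
gives
\begin{equation}\label{eq:arcs}
 |I|\geq R\Bigl(\int_I\kappa-o(1)\Bigr).
\end{equation}
Let $h$ be the support function of $\widetilde K$ about an interior point. As a
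function of the normal angle $\theta$ it satisfies $0\leq h\leq L$, $|h'|\leq L$
and $\int h\dd\theta=L$. We divide the circle of normals into a large fixed
number of equal arcs and apply~\eqref{eq:arcs} to each. This gives
\[
 2\pi R^2\geq2|\widetilde K|=\int h\dd s\geq(1-o(1))RL .
\]
Since $L=(1+o(1))|\partial K|$, the isoperimetric inequality now shows that
$\varrho/R\to1$. Then~\eqref{eq:arcs} gives $\int_I\vartheta'\leq o(1)$ for all
$I$, so that $\|\vartheta\|_\infty=o(1)$.

\emph{Step 2: the isoperimetric deficit.} Put $X=\|\vartheta\|_2$, so that
$X=o(\sqrt R)$. Write $\gamma=-i\varrho e^{is/\varrho}+\delta$, choosing the
origin so that $\delta$ has mean zero. Then $|\delta'|\leq|\vartheta|$, and by
Wirtinger's inequality
\[
 |\widetilde K|=\pi\varrho^2+\varrho\int(\cos\vartheta-1)+\frac12\int\Im(\bar\delta\delta')
 \geq\pi\varrho^2-\varrho X^2 .
\]
As $|\widetilde K|\leq\pi R^2$, it follows that $L/R-2\pi\leq2X^2/R$.

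\emph{Step 3: a Riccati equation.} By~\eqref{eq:effective}, the operator
$-d^2/ds^2-V$ is nonnegative, where $V=c'(\kappa-R^{-1}-C\kappa^2-CR^{-2})$ and
$c'>0$ is universal. The logarithmic derivative $\psi$ of its positive ground
state has mean zero and satisfies
\begin{equation}\label{eq:riccati}
 \psi'+\psi^2+V=\text{constant}\leq0 .
\end{equation}
Integrating, and using Step~2, we get
\[
 \int\psi^2\leq C\frac{1+X^2}R+C\int\widehat\kappa^2 .
\]
Equation~\eqref{eq:riccati} also gives $c'\kappa/2\leq-\psi'+C/R$. Let $\ell$ be
a positive multiple of $6$. We integrate this inequality over $[s,s+\ell]$,
square, and integrate in $s$. Since $\kappa\geq0$, we obtain
\[
 \frac\ell6\int\widehat\kappa^2\leq\int\Bigl(\int_s^{s+\ell}\kappa\Bigr)^2\dd s
 \leq C\int\psi^2+C\frac{\ell^2}R .
\]
For a large fixed $\ell$, the last two displays give
$\int(\psi^2+\widehat\kappa^2)\leq C(1+X^2)/R$.

Finally, by~\eqref{eq:riccati}, $(c'\vartheta+\psi)'$ differs from
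$c'C\kappa^2-\psi^2$ by a constant. Both $c'\vartheta+\psi$ and its derivative
have mean zero, so $\|c'\vartheta+\psi\|_\infty\leq C(1+X^2)/R$. Therefore
\[
 X\leq C\|\psi\|_2+C\sqrt R\,\|c'\vartheta+\psi\|_\infty\leq C\,\frac{1+X^2}{\sqrt R}.
\]
Since $X=o(\sqrt R)$, this forces $X\leq C/\sqrt R$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:flat} and~\ref{thm:FH}}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
By Lemma~\ref{lem:close}, $|\delta|\leq\int|\vartheta|\leq C$. For
$x\in\partial K$, let $\alpha(x)$ be the angle from $x$ to the outer normal. Then
$|\alpha|\leq|\vartheta|+C\widehat\kappa+C/R$ at corresponding points, and hence
\begin{equation}\label{eq:nearly}
 \bigl||x|-R\bigr|\leq C\ \text{ on }\partial K,\qquad
 \|\alpha\|_\infty=o(1),\qquad\int_{\partial K}\alpha^2\leq\frac CR .
\end{equation}

Let $\Phi\colon B_R\to K$ be conformal, with $\Phi(0)=0$ and $\Phi'(0)>0$, and put
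$W=z\Phi'/\Phi$. Then $\Re W>0$, and $\arg W$ has boundary values
$\alpha\circ\Phi$; see~\cite{Pommerenke}. Thus $|\arg W|=o(1)$, and $W$ belongs
to the Hardy space $H^2$. We use $W(0)=1$ and $|W|^2\leq2|W|+4|W-1|^2$. With
unmarked integrals taken over $\partial B_R$,
\[
 \int|W-1|^2=2\int(\Im W)^2\leq2\int|W|^2(\alpha\circ\Phi)^2
 \leq C\int_{\partial K}\alpha^2+o(1)\int|W-1|^2 .
\]
So the mean of $|W-1|^2$ over $\partial B_R$ is at most $CR^{-2}$. The function
$F=\log(\Phi/z)$ satisfies $zF'=W-1$, and $|F(0)|\leq C/R$ by~\eqref{eq:nearly}.
Hence $\|F\|_\infty\leq C/R$. Since $\Phi'=We^F$, we conclude that
\begin{equation}\label{eq:H2}
 \frac1{2\pi R}\int_{\partial B_R}|\Phi'-1|^2\leq CR^{-2}.
\end{equation}

It remains to remove the mode $m=1$. By~\eqref{eq:H2}, $\Phi'=1+O(R^{-1})$ and
$\Phi''=O(R^{-2})$ in $B_{R/2}$. The function $(R^2-|z|^2)|\Phi'(z)|$ thus has an
interior maximum at some $z_0\in B_{R/2}$. At that point
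$\Phi''/\Phi'=2\bar z_0/(R^2-|z_0|^2)$, so that $|z_0|\leq C$. We move the origin
to $\Phi(z_0)$. This preserves~\eqref{eq:nearly}, and hence~\eqref{eq:H2}, with
larger constants. The new origin is a critical point of the conformal radius, so
the new map satisfies $\Phi''(0)=0$. It is not linear, because $K$ is not a disk.
Theorem~\ref{thm:local} now contradicts~\eqref{eq:competitor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FH}]
By (K2), only $b|\Omega|\geq\pi$ needs to be considered. If the theorem fails,
there are $M_j\to\infty$ and convex domains $K_j$, none of them a disk, such that
$1\notin E_{M_j}(K_j)$, $|K_j|\geq\pi$ and $\Lambda(K_j)\geq\Lambda(K_j^*)$. By
Proposition~\ref{prop:small}, $\Lambda(K_j)>\varepsilon_0$, so
Lemma~\ref{lem:cones} applies. All local limits have infinite area. Hence
$|K_j|\to\infty$ and $\Lambda(K_j^*)\to\Theta_0$. By~\eqref{eq:limits} and (K3),
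no local limit is a sector of opening less than $\pi$. Thus every local limit at
boundary points is a half-plane, and the total curvature of the boundary arcs of
unit length tends uniformly to zero. This contradicts Theorem~\ref{thm:flat}.
\end{proof}

\end{document}
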